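\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Sd}{\mathfrak{S}_d}
\DeclareMathOperator{\Sym}{Sym}
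\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Fat points with two derivations]{Fat points with two derivations and fusion products for $\mathfrak{sl}_2[u,s]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ring of differential polynomials in one unknown $x$ and two commuting derivations, modulo the differential ideal $[x^{k+1}]$. Every ideal $I\subset\C[[u,s]]$ of colength $n$ singles out $n$ derivatives of $x$. We prove that the subalgebra they generate has dimension at most $(k+1)^n$, with equality if and only if $I$ is a complete intersection. In particular, the derivatives in an $a\times b$ box generate an algebra of dimension $(k+1)^{ab}$. This extends a theorem of R. Ait El Manssour and G. Pogudin from one derivation to two, for all $k$. The proof identifies the dual of the subalgebra with the sections of a line bundle on a variety of Lagrangian submodules. Finally, we give an application to fusion products in two variables.
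\end{abstract}

\maketitle

\section*{Introduction}

The differential ideal $[x^{k+1}]$, generated by $x^{k+1}$ and all its derivatives, has been studied since the work of H. Levi \cite{L}. For one derivation, the quotient by this ideal is the algebra of functions on the arcs of a fat point. B. Feigin and A. Stoyanovsky \cite{FS} identified it with a principal subspace for $\widehat{\mathfrak{sl}}_2$ and described its dual by symmetric polynomials. Its Hilbert series is given by the Rogers--Ramanujan--Gordon identities; see also \cite{BMS}.

In \cite{AP1}, R. Ait El Manssour and G. Pogudin proved that the images of $x,x',\ldots,x^{(n-1)}$ in the quotient generate an algebra of dimension exactly $(k+1)^n$. The same number is the dimension of the fusion product, in the sense of B. Feigin and S. Loktev \cite{FL1}, of $n$ copies of the $(k+1)$-dimensional irreducible $\mathfrak{sl}_2$-module $V_k$. These fusion products and the associated projective varieties were studied by B. Feigin and E. Feigin \cite{FF1,FF2}.

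Much less is known for two derivations. Ait El Manssour and A.-L. Sattelberger \cite{AS} considered the quotients in which all high derivatives are set to zero, which behave differently from the subalgebras above. In representation theory, two variables lead to the Weyl modules of \cite{FL2} and to M. Haiman's $n!$ theorem \cite{H}. Recently, A. Khoroshkin and I. Makedonskyi \cite{KM} reformulated that theorem in terms of two-variable fusion products of vector representations, which for $\mathfrak{sl}_2$ is the case $k=1$. To our knowledge, the two-variable analogue of the formula $(k+1)^n$ has remained open for general $k$. In this paper we prove it and determine exactly when it holds.

Fix an integer $k\geq 1$. Let $R=\C[[u,s]]$ and $\cD=\C[\partial_u,\partial_s]$, with the pairing $\langle D,h\rangle=(Dh)(0)$. Denote by $\C\{x\}$ the polynomial ring in the symbols $\partial_u^i\partial_s^jx$, and set
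$$A_k=\C\{x\}/[x^{k+1}].$$
For a proper ideal $I\subset R$ of finite colength, let $A_k(I)\subset A_k$ be the subalgebra generated by the elements $Dx$ with $D\in I^\perp$. Recall that $R/I$ is Gorenstein if and only if $I$ is generated by two elements. We then call $I$ a complete intersection. Our main result is the following.

\begin{thm*}[\textbf{\ref{main}}]
If $I$ has colength $n$, then $\dim A_k(I)\leq (k+1)^n$. Equality holds if and only if $I$ is a complete intersection. In that case the Hilbert series of $A_k(I)$, for the grading by degree in $x$, is $(1+t+\cdots+t^k)^n$.
\end{thm*}

For $I=(u^a,s^b)$ we obtain
$$\dim \C\big[\partial_u^i\partial_s^jx \,\big|\, i<a,\ j<b\big]\Big/\Big([x^{k+1}]\cap \C\big[\partial_u^i\partial_s^jx \,\big|\, i<a,\ j<b\big]\Big)=(k+1)^{ab},$$
and the case $b=1$ is the theorem of \cite{AP1}. Our proof uses neither that theorem nor the $n!$ theorem.

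In Section \ref{prelim} we pass to symmetric functions, as in \cite{FS}. The upper bound and its strictness in the non-Gorenstein case follow there by semicontinuity. The difficulty is the lower bound.

In Section \ref{lagr} we attach to $B=R/I$ the projective scheme $X_B$ of Lagrangian submodules of $B^2$. It is a compactification of the affine space $B$, and it becomes $(\mathbb{P}^1)^n$ when $B$ is deformed to $\C^n$.

In Section \ref{deform} we show that the total space of this deformation is smooth. To do so, we regard a Lagrangian submodule as a rank two sheaf on a plane curve, and hence as a symplectic lattice with a self-adjoint operator and two vectors. The dictionary between rank two sheaves on a spectral curve and self-adjoint operators is familiar from Higgs bundles (see \cite{HS}), and the smoothness is a rank two counterpart of that of relative Hilbert schemes of plane curves (cf. \cite{Sh}). Kodaira vanishing then gives $(k+1)^n$ independent sections on $X_B$.

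In Section \ref{dimension} we prove that these sections extend to larger complete intersections, and deduce the theorem. Here we use a partial resolution of the kind that occurs for S. Kato's exotic nilpotent cone \cite{K}, and a Koszul complex argument in the spirit of B. Broer \cite{Bro}.

In Section \ref{fusion} we obtain a case of parameter independence for fusion products in two variables.

\begin{thm*}[\textbf{\ref{fus}}]
Let $P_1,\ldots,P_n\in\C^2$ be distinct points such that the top degree forms of the polynomials vanishing on them generate a complete intersection $I$. Then the fusion product of $n$ copies of $V_k$ at these points is isomorphic to $H^0(X_{R/I},\cL^k)^*$. In particular, it depends only on $I$.
\end{thm*}

\section{Preliminaries}\label{prelim}

\subsection{Hilbert schemes and vanishing theorems}
All schemes are over $\C$. We shall use the following four results.

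\begin{enumerate}
\item[(F1)] The Hilbert scheme $\Hilb^n(\A^2)$ is smooth and irreducible of dimension $2n$, and the reduced subschemes are dense in it \cite{Fo}.
\item[(F2)] For $j\geq1$, the ideals of colength $j$ in $R$ form a variety of dimension $j-1$ \cite{Br}.
\item[(F3)] Let $Y$ be smooth and projective over an affine variety, and let $\mathcal{A}$ be a relatively ample line bundle. Then $H^i(Y,K_Y\otimes\mathcal{A})=0$ for $i>0$ \cite[Theorem 1-2-3]{KMM}.
\item[(F4)] On a Grassmannian, $H^q(\Omega^p\otimes\cO(1))=0$ unless $p=q=0$. This is a case of Bott's theorem; see \cite{Sn}.
\end{enumerate}

\subsection{Symmetric functions}
The dual of the degree $d$ part of $\C\{x\}$ is the space of symmetric power series $G(p_1,\ldots,p_d)$ in $d$ points $p_i=(u_i,s_i)$, under the pairing
$$\langle D_1x\cdots D_dx,\,G\rangle=\big((D_1\otimes\cdots\otimes D_d)G\big)(0).$$
By the Leibniz rule, $G$ annihilates $[x^{k+1}]$ if and only if
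\begin{equation}\label{wheel}
G(p,\ldots,p,p_{k+2},\ldots,p_d)=0.
\end{equation}
For $d\leq k$ there is no condition. Denote by $\cW_d$ the space of solutions of \eqref{wheel}. It contains the homogeneous components of each of its elements.

Let $B=R/I$, so that $I^\perp=B^*$. We regard $G\in(B^{\otimes d})^{\Sd}$ as the polynomial $\phi\mapsto\phi^{\otimes d}(G)$ on $B^*$. Denote by $U_k(I)_d$ the image of $\cW_d$ in $(B^{\otimes d})^{\Sd}$, and set
$$U_k(I)=\bigoplus_{d\geq0} U_k(I)_d\subset\C[B^*].$$
Since $A_k(I)$ is the image of $\Sym(B^*)$ in $A_k$, we have

\begin{lem}\label{dual}
The space $U_k(I)$ is the graded dual of $A_k(I)$.
\end{lem}

For any finite-dimensional commutative algebra $B$ and $d>k$, let
$$\kappa\colon B^{\otimes d}\to B^{\otimes(d-k)}$$
be the map which multiplies the first $k+1$ factors. For $d\leq k$ set $\kappa=0$. If $B=\C^n$, with coordinates $x_1,\ldots,x_n$ on $B^*$, then for $G\in(B^{\otimes d})^{\Sd}$
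\begin{equation}\label{reduced}
\kappa(G)=0\quad\Longleftrightarrow\quad \deg_{x_i}G\leq k\ \text{ for all }i.
\end{equation}

\subsection{The upper bound}

\begin{pro}\label{upper}
Let $I$ have colength $n$. Then $\dim U_k(I)_d$ is at most the coefficient of $t^d$ in $(1+t+\cdots+t^k)^n$. If $R/I$ is not Gorenstein, then $U_k(I)_{kn}=0$.
\end{pro}

\begin{proof}
Let $\cB$ be the tautological bundle of algebras on $\Hilb^n(\A^2)$. Every polynomial in $\cW_d$ defines a section of $(\cB^{\otimes d})^{\Sd}$, and the values of these sections at $I$ span $U_k(I)_d$. At a reduced subscheme their values lie in the space described by \eqref{reduced}. The first claim follows from (F1) and the lower semicontinuity of rank.

Choose a basis $b_1,\ldots,b_n$ of $\cB$ near $I$, and set $\delta(\phi)=\det\big(\phi(b_ib_j)\big)$. The polynomial $\delta$ is nonzero exactly at the Gorenstein subschemes. At a reduced subscheme it is a multiple of $x_1\cdots x_n$. Hence, by \eqref{reduced}, the section defined by a polynomial $G\in\cW_{kn}$ equals $c\,\delta^k$ for a function $c$ which is regular on the Gorenstein locus.

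A subscheme supported at $n-1$ or $n$ points is Gorenstein, and by (F2) the other subschemes form a locus of dimension at most $2n-2$. Therefore $c$ is regular at $I$. If $R/I$ is not Gorenstein, then $\delta$ vanishes at $I$, and so does $G$.
\end{proof}

\begin{ex}
Let $k=1$ and $I=(u,s)^2$. The algebra $A_1(I)$ is generated by $x$, $\partial_ux$ and $\partial_sx$. Its Hilbert series is $1+3t+3t^2$, so its dimension is $7$ and not $8$.
\end{ex}

\section{Lagrangian submodules}\label{lagr}

\subsection{Definition}
Let $B$ be a commutative algebra of dimension $n$.

\begin{defn}
A $B$-submodule $M\subset B^2$ is \emph{Lagrangian} if $\dim M=n$ and $\det(a,b)=0$ in $B$ for all $a,b\in M$. We denote by $X_B$ the closed subscheme of the Grassmannian of $B^2$ defined by these conditions, and by $\cL$ the determinant of the universal quotient $B^2/M$.
\end{defn}

The same definition applies to a finite flat family of algebras, and it commutes with base change. The bundle $\cL$ is very ample, and $GL_2(B)$ acts on the pair $(X_B,\cL)$. For $B=\C^n$ we have $X_B=(\mathbb{P}^1)^n$ and $\cL=\cO(1,\ldots,1)$.

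The graphs $\{(a,Pa)\mid a\in B\}$, $P\in B$, form an open subscheme isomorphic to the affine space $B$, which we call the \emph{big cell}. On it the second summand of $B^2$ maps isomorphically onto $B^2/M$, and this trivializes $\cL$.

From now on $I=(f_0,g_0)$ is a complete intersection of colength $n$ and $B=R/I$. We choose coordinates so that $u\nmid f_0$. By the Weierstrass theorems we may assume that $f_0\in\C[[u]][s]$ is monic of degree $l\geq1$, that $f_0(0,s)=s^l$, and that $\deg_sg_0<l$. Since $u^n\in I$, removing the terms of high degree in $u$ does not change $I$. So we also assume that $f_0$ and $g_0$ are polynomials.

\subsection{Cells}
For an ideal $J\subset B$, let $S^2_BJ$ be its symmetric square over $B$.

\begin{lem}\label{square}
For every ideal $J\subset B$ we have $\dim S^2_BJ=\dim J$.
\end{lem}

\begin{proof}
Let $O=R/(f_0)$ and let $Q\subset O$ be the preimage of $J$. Then $Q$ is a free $\C[[u]]$-module of rank $l$, and $J=Q/Og_0$. With powers taken over $\C[[u]]$, the space $S^2_BJ$ is the cokernel of
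$$\Phi\colon{\textstyle\bigwedge^2}Q\oplus Q\to S^2Q,\qquad \Phi(a\wedge b,\,c)=(sa)\cdot b-a\cdot(sb)+g_0\cdot c.$$
The source and the target have the same rank.

The map $\Phi$ makes sense for any endomorphism $\sigma$ in place of $s$ and any vector $w$ in place of $g_0$, and we claim that
$$\det\Phi=\pm\det(w,\sigma w,\ldots,\sigma^{l-1}w).$$
This is a polynomial identity, and both sides are multiplied by the same factor under a change of basis. So it suffices to check it for $\sigma=\mathrm{diag}(\lambda_1,\ldots,\lambda_l)$. In this case both sides equal $\pm\prod_iw_i\prod_{i<j}(\lambda_i-\lambda_j)$.

The vectors $g_0,sg_0,\ldots,s^{l-1}g_0$ form a basis of $Og_0$. Hence the order of $\det\Phi$ in $u$ is $\dim Q/Og_0=\dim J$.
\end{proof}

\begin{pro}\label{cells}
For an ideal $J\subset B$, the Lagrangian submodules whose first projection is $J$ form a vector space of dimension $\dim J$, with origin $J\oplus\Ann J$. The complement of the big cell in $X_B$ has dimension less than $n$.
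\end{pro}

\begin{proof}
Let $M$ have first projection $J$, and set $J'=\{b\mid(0,b)\in M\}$. Then $JJ'=0$ and $\dim J'=n-\dim J$. Since $B$ is Gorenstein, $J'=\Ann J$. Thus $M$ is the graph of a $B$-linear map $\psi\colon J\to B/J'$, and the Lagrangian condition reads $a\psi(b)=b\psi(a)$ for $a,b\in J$.

A generator $\lambda$ of the $B$-module $B^*$ identifies $B/J'$ with $J^*$. Sending $\psi$ to the form $\lambda(a\psi(b))$ identifies the space of such maps with $(S_B^2J)^*$. Lemma \ref{square} gives the first claim.

The big cell corresponds to $J=B$. By (F2), the ideals of colength $j\geq1$ contribute a set of dimension at most $(j-1)+(n-j)$.
\end{proof}

\section{Deformations}\label{deform}

\subsection{The family}
Fix integers $N_1,N_2\geq n$ which bound the degrees of $f_0$ and $g_0$ in $u$. Let $\A$ be the affine space of pairs of polynomials $(f,g)$ such that
$$f\text{ is monic of degree }l\text{ in }s,\qquad\deg_sg<l,\qquad\deg_uf\leq N_1,\qquad\deg_ug\leq N_2.$$
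By \'etale localization of quasi-finite morphisms, $(f_0,g_0)$ has a connected affine \'etale neighbourhood $(S,o)$ with the following property. The scheme $\{f=g=0\}\subset\A^2\times S$ has an open and closed subscheme $\xi$ which is finite over $S$ and has fibre $\Spec B$ at $o$. It is flat over $S$, being a relative complete intersection. Its general fibre is reduced, as one sees by adding general constants to $f$ and $g$.

We shall shrink $S$ around $o$ whenever necessary. In particular, we assume that $K_S$ is trivial, that $\cB=\cO_\xi$ is free over $S$, and that $\cB^*\cong\cB$ as a $\cB$-module. Since $f_0(0,s)=s^l$, we may also assume that all zeros of $(f,g)$ with $u=0$ lie in $\xi$.

Let $C$ be the relative curve $\{f=0\}$ with the zeros of $g$ outside $\xi$ removed. The functions $g$ and $u$ are nonzero divisors on its fibres, and
$$\cO_C/(g)=\cB,\qquad \cO_C/(u)=\cO_S[s]/(f(0,s)).$$
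Denote by $\tau$ the linear form which reduces a polynomial in $s$ modulo $f$ and takes the coefficient of $s^{l-1}$. The pairing $\tau(ab)$ is unimodular.

Let $\cX\to S$ be the scheme of Lagrangian submodules of $\cB^2$, with universal quotient $\cT$ and $\cL=\det\cT$. On $C\times_S\cX$ set
$$\cE=\ker(\cO_C^2\to\cT).$$
This sheaf is flat over $\cX$, and $\cV=\cE/u\cE$ is a vector bundle of rank $2l$ on $\cX$. The determinant of two sections of $\cE$ is divisible by $g$, so we can define
\begin{equation}\label{forms}
\Omega(a,b)=\det(a,b)/g,\qquad\omega(a,b)=\tau\big(\Omega(a,b)\big).
\end{equation}
Thus $\cV$ carries an alternating form $\omega$. It also carries the self-adjoint endomorphism $\sigma$ given by multiplication by $s$, and the section $v$ given by the class of $(g,0)$.

\begin{lem}
After shrinking $S$, the form $\omega$ on $\cV$ is nondegenerate.
\end{lem}

\begin{proof}
Since $\cX$ is proper over $S$, it suffices to consider a point over $o$. There $\cE$ gives a $\C[[u]]$-lattice $E\subset(R/(f_0))^2$ of colength $n$. The form $\tau\circ\det$ is unimodular on $(R/(f_0))^2$, so its Gram determinant on $E$ has order $2n$. On the other hand, $\tau(\det(a,b))=\omega(g_0a,b)$, and the determinant of $g_0$ on $E$ has order $2n$ as well. Hence $\omega$ is unimodular on $E$.
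\end{proof}

\subsection{The linear model}
Let $\VV=\C^{2l}$ be the standard symplectic space, and let $\p$ be its space of self-adjoint endomorphisms. Denote by $\mathcal{P}\to\cX$ the bundle of symplectic frames of $\cV$. Writing $\sigma$ and $v$ in a frame, we get a morphism
$$\mu\colon\mathcal{P}\to\p\times\VV.$$

We first record some linear algebra. Let $\Lambda$ be a commutative $\C$-algebra and $\sigma\in\p\otimes\Lambda$. The characteristic polynomial of $\sigma$ is the square of a monic polynomial $f$ of degree $l$, the Pfaffian of $s-\sigma$. We have $f(\sigma)=0$, so $\VV\otimes\Lambda$ is a module over $O=\Lambda[s]/(f)$. The rule
$$\tau\big(h\,\Omega(a,b)\big)=\omega(ha,b),\qquad h\in O,$$
defines the unique $O$-bilinear form $\Omega$ with values in $O$ such that $\tau\circ\Omega=\omega$. It is alternating and satisfies
\begin{equation}\label{plucker}
\Omega(a,b)\Omega(c,d)-\Omega(a,c)\Omega(b,d)+\Omega(a,d)\Omega(b,c)=0.
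\end{equation}
Indeed, $f(\sigma)=0$ and \eqref{plucker} are polynomial identities, so they may be checked for $\Lambda=\C$ and $f$ with distinct roots. Then $\VV$ is an orthogonal sum of two-dimensional eigenspaces of $\sigma$, and both identities are clear.

\begin{pro}\label{smooth}
After shrinking $S$, the morphism $\mu$ is smooth. In particular, $\cX$ is smooth.
\end{pro}

\begin{proof}
The smooth locus of $\mu$ is open and invariant under change of frame, and $\cX$ is proper over $S$. So it suffices to verify the infinitesimal criterion at the points over $o$. Let $A'\to A$ be a surjection of local Artinian $\C$-algebras whose kernel $\mathfrak{j}$ is annihilated by the maximal ideal. Suppose that we are given an $A$-point of $\mathcal{P}$ centred over $o$, and a lift to $A'$ of its image under $\mu$.

The $A$-point consists of a pair $(f,g)$ over $A$, a Lagrangian submodule $M$ and a frame. Let $O=A[[u]][s]/(f)$ and let $E\subset O^2$ be the preimage of $M$. Then $E$ is free of rank $2l$ over $A[[u]]$, and \eqref{forms} defines a unimodular form on it. Extend the frame to a symplectic basis of $E$. In this basis, multiplication by $s$ and the vectors $(g,0)$, $(0,g)$ become
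$$(\sigma,v_1,v_2)\in(\p\times\VV\times\VV)\otimes A[[u]].$$
Lift this triple to $(\sigma',v_1',v_2')$ over $A'[[u]]$, with the prescribed constant terms for $\sigma'$ and $v_1'$.

Apply the construction above to $\Lambda=A'[[u]]$ and $\sigma'$. We obtain $f'$, $O'$ and a form $\Omega'$ on $E'=\VV\otimes\Lambda$. Set
$$g'=\Omega'(v_1',v_2'),\qquad\iota\colon E'\to (O')^2,\quad\iota(a)=\big(\Omega'(a,v_2'),\,\Omega'(v_1',a)\big).$$
Then $\iota(v_1')=(g',0)$ and $\iota(v_2')=(0,g')$, while \eqref{plucker} gives
\begin{equation}\label{detiota}
\det(\iota a,\iota b)=g'\,\Omega'(a,b).
\end{equation}

These data reduce to the original ones over $A$. Indeed, $E[u^{-1}]=O^2[u^{-1}]$, so the characteristic polynomial of $\sigma$ is $f^2$, and therefore $f'$ reduces to $f$. By uniqueness $\Omega'$ reduces to $\Omega$. Hence $g'$ reduces to $g$, and $\iota$ to the inclusion of $E$.

In particular, $\iota$ and multiplication by $g'$ are injective modulo the maximal ideal of $A'$. So they are injective, and their cokernels are free of rank $n$ over $A'$. By \eqref{detiota},
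$$M'=\iota(E')/g'(O')^2$$
is a Lagrangian submodule of $(O'/g')^2$ which lifts $M$ and has the prescribed linear data.

It remains to make $f'$ and $g'$ polynomials. Let $R'=A'[[u,s]]$ and $I'=(f',g')\subset R'$. The terms of $f'$ and $g'$ whose degrees in $u$ exceed $N_1$ and $N_2$ have coefficients in $\mathfrak{j}$. Since $u^n\in I$ and $N_1,N_2\geq n$, they add up to elements of $uI'$. Remove them. By Nakayama's lemma, $I'$ does not change, so $M'$ is still Lagrangian.

The linear data do not change either. If $\widehat{E}\subset (R')^2$ is the preimage of $M'$, then $\cV=\widehat{E}/(u\widehat{E}+f'(R')^2)$ and $I'(R')^2\subset\widehat{E}$. So $\cV$, $\sigma$ and $v$ depend only on $M'$ and on the classes of $f'$, $g'$ modulo $uI'$. The same holds for $\omega$, because changing $f'$ and $g'$ by elements of $uI'$ changes the coefficient $\Omega$ in $\det(a,b)=\alpha f'+\Omega g'$ by a multiple of $u$. We have thus constructed the required $A'$-point.
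\end{proof}

\subsection{Flatness and the canonical bundle}

\begin{pro}\label{flat}
After shrinking $S$, the morphism $\cX\to S$ is flat and $K_\cX\cong\cL^{-2}$. The scheme $X_B$ is integral.
\end{pro}

\begin{proof}
Let $\C^\times$ act on $\cX$ by scaling the second summand of $\cB^2$. We may assume that every component of $\cX$ meets $X_B$. It then contains a fixed point $M=J\oplus\Ann J$ of $X_B$. Let $j$ be the colength of $J$.

The relative Hilbert scheme $\Hilb^j(\xi/S)$ is open in the zero scheme of a section of a rank $2j$ bundle on $\Hilb^j(\A^2)\times S$. So its dimension is at least $\dim S$ at each point. It maps injectively to the fixed locus of $\cX$ by $J\mapsto J\oplus\Ann J$. Hence the weight zero part of $T_M\cX$ has dimension at least $\dim S$.

Proposition \ref{cells}, applied to each of the two projections, gives linear spaces through $M$ of dimensions $n-j$ and $j$. They have opposite nonzero weights. Since $\cX$ is smooth, we conclude that
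$$\dim_M\cX\geq\dim S+n.$$
By Proposition \ref{cells} we have $\dim X_B=n$, and we may assume that all fibres have dimension at most $n$. Therefore $\cX$ has pure dimension $\dim S+n$ and is flat over $S$. Moreover, $X_B$ is Cohen--Macaulay of pure dimension $n$. The complement of its big cell has smaller dimension, so $X_B$ is integral.

Let $\cX^\circ\subset\cX$ be the open set where $\cT$ is an invertible $\cB$-module. It contains the big cell, and the whole fibre over every point where $\xi$ is reduced. After shrinking $S$, its complement has fibres of dimension less than $n$, and so has codimension at least two.

The scheme $\cX^\circ$ is the Weil restriction of $\mathbb{P}^1$ along $\xi\to S$. Its relative tangent bundle is $\Hom_\cB(M,\cT)\cong\cT\otimes_\cB\cT$, whose determinant over $\cO_\cX$ is $\cL^2\otimes(\det\cB)^{-1}$. Hence $K_\cX\cong\cL^{-2}$ on $\cX^\circ$, and therefore on $\cX$.
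\end{proof}

By (F3), the higher cohomology of $\cL^k$ on $\cX$ vanishes. Since the general fibre is $(\mathbb{P}^1)^n$, cohomology and base change gives

\begin{kor}\label{sections}
The $\cO_S$-module $H^0(\cX,\cL^k)$ is locally free of rank $(k+1)^n$, and its formation commutes with base change.
\end{kor}

Choose a generator of the $B$-module $B^*$, and use it to identify the big cell with $B^*=I^\perp$. Denote by
$$F_k(I)\subset\C[I^\perp]$$
the space of restrictions of the sections of $\cL^k$ on $X_B$. The matrix $\mathrm{diag}(1,c)$, $c\in B^\times$, acts on the big cell as multiplication by $c$. Hence $F_k(I)$ is graded and does not depend on the generator. It does not depend on the coordinates $u,s$ either.

\begin{pro}\label{Fk}
We have $\dim F_k(I)=(k+1)^n$, and $\kappa(G)=0$ for every homogeneous $G\in F_k(I)$.
\end{pro}

\begin{proof}
The first claim follows from Corollary \ref{sections}, because $X_B$ is integral. For the second, extend the section to $\cX$, restrict it to the relative big cell $\cB^*$, and take the component of degree $d=\deg G$. We get a section of $(\cB^{\otimes d})^{\Sd}$ with value $G$ at $o$. Where $\xi$ is reduced, it has degree at most $k$ in each coordinate. By \eqref{reduced} it is annihilated by $\kappa$ on a dense open subset of $S$, and hence at $o$.
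\end{proof}

\section{The dimension formula}\label{dimension}

The condition $\kappa(G)=0$ is \eqref{wheel} modulo $I$. To show that $G$ comes from a true solution of \eqref{wheel}, we extend it to larger and larger complete intersections.

\subsection{Extension of sections}
We keep the notation of Section \ref{deform}. Denote by $\mathcal{Z}\subset\cX$ the zero scheme of the section $v$ of $\cV$.

\begin{pro}\label{restrict}
Every section of $\cL^k$ on $\mathcal{Z}$ agrees, at all closed points of $\mathcal{Z}$, with a section of $\cL^k$ on $\cX$.
\end{pro}

\begin{proof}
Let $Y\to\cX$ be the scheme of Lagrangian subspaces $L\subset\cV$ such that $\sigma L\subset L$ and $v\in L$. Let $Z\subset Y$ be the zero scheme of $v$. For $1\leq j\leq l$, let $\rho\colon Y_j\to Y$ be the scheme of $\sigma$-stable $j$-dimensional subspaces $H\subset L$.

The same conditions define three schemes over $\p\times\VV$. Each of them is a vector bundle over a flag variety of $Sp(\VV)$, cut out by independent linear equations on $(\sigma,v)$. Our three schemes are obtained from these by the smooth base change $\mu$ and descent along $\mathcal{P}\to\cX$. By Proposition \ref{smooth} they are therefore smooth, and they are the zero schemes of regular sections as follows:
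\begin{itemize}
\item $Y$, of $\bigwedge^2L^*\oplus L^*$ on the bundle of Lagrangian Grassmannians of $\cV$;
\item $Z$, of $L$ on $Y$;
\item $Y_j$, of the relative tangent bundle $\Hom(H,L/H)$ on the Grassmann bundle of $L$ over $Y$.
\end{itemize}
The canonical bundle of the Lagrangian Grassmannian is $(\det L)^{l+1}$. So adjunction and Proposition \ref{flat} give
\begin{equation}\label{canonical}
K_Y\cong\cL^{-2}\otimes\det L,\qquad K_{Y_j}\cong\rho^*K_Y.
\end{equation}

Resolve $\cO_{Y_j}$ by the Koszul complex on the Grassmann bundle and tensor it with $\det H^*$. By (F4) we get $R\rho_*(\det H^*)=\bigwedge^jL^*$. Hence
\begin{equation}\label{push}
H^i\big(Y,\cL^k\otimes{\textstyle\bigwedge^j}L^*\big)=H^i\big(Y_j,\cL^k\otimes\det H^*\big).
\end{equation}
By \eqref{canonical},
\begin{equation}\label{ample}
\cL^k\otimes\det H^*\otimes K_{Y_j}^{-1}\cong\cL^k\otimes(\cL\otimes\det L^*)\otimes(\cL\otimes\det H^*).
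\end{equation}

Let $\cE_L,\cE_H\subset\cE$ be the preimages of $L^\perp=L$ and of $H^\perp$. The bundles $\cL$, $\cL\otimes\det L^*$ and $\cL\otimes\det H^*$ are the determinants of
$$\cO_C^2/\cE,\qquad\cO_C^2/\cE_L,\qquad\cO_C^2/\cE_H.$$
All three are quotients of $(\cO_C/(ug))^2$, which is a vector bundle on $S$, and together they determine a point of $Y_j$. They thus define a finite morphism from $Y_j$ to a product of three Grassmann bundles over $S$. So \eqref{ample} is relatively ample, and by (F3) the groups \eqref{push} vanish for $i>0$.

The Koszul resolution of $\cO_Z$ has terms $\bigwedge^jL^*$. It follows that
$$H^0(Y,\cL^k)\to H^0(Z,\cL^k)$$
is surjective.

Finally, where $v,\sigma v,\ldots,\sigma^{l-1}v$ are independent, they span the only possible $L$. This condition defines dense open subsets of $\cX$ and of $Y$, as it does in the linear model. So $Y\to\cX$ is proper and birational, and $H^0(Y,\cL^k)=H^0(\cX,\cL^k)$. Every self-adjoint operator preserves some Lagrangian subspace, so $Z\to\mathcal{Z}$ is surjective. To prove the proposition, pull the given section back to $Z$, extend it to $Y$ and descend it to $\cX$.
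\end{proof}

\begin{pro}\label{extend}
Let $I_1=(f_0,h_0)$ be a complete intersection with $u\nmid f_0$, and let $I=(f_0,uh_0)$. Then restriction along $I_1^\perp\subset I^\perp$ maps $F_k(I)$ onto a space containing $F_k(I_1)$.
\end{pro}

\begin{proof}
Weierstrass preparation, division, and truncation in high degree change neither ideal. So we may assume that $f_0$ and $g_0=uh_0$ are as in Section \ref{lagr}. Let $n$ be the colength of $I$. Then $B_1=R/I_1$ has dimension $n-l$. Take the family of Section \ref{deform} for $I$.

Let $S_1\subset S$ be the locus where $g=uh$ for a polynomial $h$. The subscheme $\{h=0\}$ of $C$ is finite and flat over $S_1$. It is a family of the same kind for $I_1$, with the bounds $N_1$ and $N_2-1$. Let $\cX_1$, $\cT_1$ and $\cL_1$ be the corresponding objects. We shrink $S$ so that Corollary \ref{sections} holds for this family too.

We construct a morphism $\mathcal{Z}\to\cX_1$. On $\mathcal{Z}$ we have $(g,0)\in u\cE$. Since $\deg_sg<l$, this forces $g=uh$, and then $(h,0)\in\cE$. For $(a,b)\in\cE$, the determinant $hb$ of $(h,0)$ and $(a,b)$ is divisible by $uh$. So $b$ is divisible by $u$. Set
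$$\cE_1=\{(a,b)\mid(a,ub)\in\cE\}.$$
This sheaf contains $h\cO_C^2$, and the determinant of any two of its sections is divisible by $h$. The map $(a,b)\mapsto(a,ub)$ gives an exact sequence
\begin{equation}\label{seq}
0\to\cO_C^2/\cE_1\to\cT\to\cO_C/(u)\to0,
\end{equation}
whose last term is free of rank $l$. Therefore $\cE_1$ defines a morphism $\mathcal{Z}\to\cX_1$, under which $\cL_1$ pulls back to $\cL$.

Over $o$, the graph of $uP\in B$ lies in $\mathcal{Z}$ for every $P\in B_1$, and it is sent to the graph of $P$. By \eqref{seq}, the trivializations of $\cL$ and $\cL_1$ at these points agree up to a nonzero constant independent of $P$.

Now take a section of $\cL_1^k$ on $X_{B_1}$, given on the big cell by a polynomial $G_1$. Extend it to $\cX_1$ by Corollary \ref{sections}, pull it back to $\mathcal{Z}$, and apply Proposition \ref{restrict}. After rescaling, we obtain a section on $X_B$ whose polynomial $G$ satisfies
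$$G(uP)=G_1(P),\qquad P\in B_1.$$
If $\lambda$ generates $I^\perp$, then $u\lambda$ is annihilated by $I_1$ and generates a module of dimension $\dim uB=n-l$. So it generates $I_1^\perp$. With these generators, $P\mapsto uP$ is the inclusion $I_1^\perp\subset I^\perp$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
If $I$ has colength $n$, then $\dim A_k(I)\leq (k+1)^n$. Equality holds if and only if $I$ is a complete intersection. In that case $A_k(I)^*=F_k(I)$, and the Hilbert series of $A_k(I)$ is $(1+t+\cdots+t^k)^n$.
\end{thm}

\begin{proof}
By Lemma \ref{dual} and Proposition \ref{upper}, the inequality holds, and it is strict unless $I$ is a complete intersection.

Let $I=(f,g)$. Choose linear coordinates such that $u\nmid f$ and $s\nmid g$. The ideals
$$I_a=(s^af,\,u^ag),\qquad a\geq0,$$
are complete intersections, and $I_a\subset(u,s)^a$. We pass from $I_a$ to $I_{a+1}$ by multiplying the second generator by $u$ and then the first by $s$. Proposition \ref{extend} applies to both steps, the second time with the roles of the coordinates and of the generators exchanged.

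Let $G_0\in F_k(I)$ be homogeneous of degree $d$. Since the spaces $F_k(I_a)$ are graded, we can choose successively $G_a\in F_k(I_a)$ of degree $d$ such that $G_{a+1}$ restricts to $G_a$. These elements define a symmetric power series
$$G\in\varprojlim_a\big((R/I_a)^{\otimes d}\big)^{\Sd}.$$
By Proposition \ref{Fk} we have $\kappa(G_a)=0$ for all $a$. Hence $G$ satisfies \eqref{wheel}, and $G_0\in U_k(I)$.

We have shown that $F_k(I)\subset U_k(I)$. The first space has dimension $(k+1)^n$, so the two coincide, and the bound of Proposition \ref{upper} is attained in every degree.
\end{proof}

\begin{kor}
For all $a,b\geq1$, the derivatives $\partial_u^i\partial_s^jx$ with $i<a$ and $j<b$ generate a subalgebra of dimension $(k+1)^{ab}$ in $\C\{x\}/[x^{k+1}]$. The derivatives indexed by a Young diagram with $n$ cells generate a subalgebra of dimension $(k+1)^n$ if and only if the diagram is a rectangle.
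\end{kor}

\begin{proof}
These derivatives span $I^\perp$ for the monomial ideal $I$ of the diagram. This ideal has two generators exactly when the diagram is a rectangle.
\end{proof}

\section{Fusion products in two variables}\label{fusion}

Let $P_1,\ldots,P_n$ be distinct points of $\C^2$. The Lie algebra $\mathfrak{sl}_2[u,s]$ acts on $V_k^{\otimes n}$ by evaluation at these points, and the tensor product $w$ of the highest weight vectors is cyclic. Let $\Phi_r\subset V_k^{\otimes n}$ be the span of the vectors obtained from $w$ by products of elements whose total degree in $u,s$ is at most $r$. As in \cite{FL1}, the \emph{fusion product} is the graded $\mathfrak{sl}_2[u,s]$-module $\bigoplus_r\Phi_r/\Phi_{r-1}$.

Denote by $I\subset R$ the ideal generated by the top degree forms of the polynomials vanishing at $P_1,\ldots,P_n$. It has colength $n$. For instance, an $a\times b$ grid gives $I=(u^a,s^b)$.

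\begin{thm}\label{fus}
If $I$ is a complete intersection, then the fusion product is isomorphic to the $\mathfrak{sl}_2[u,s]$-module $H^0(X_{R/I},\cL^k)^*$. In particular, it depends only on $I$.
\end{thm}

\begin{proof}
The subschemes $\{\varepsilon P_1,\ldots,\varepsilon P_n\}$, $\varepsilon\neq0$, and $\Spec B$, where $B=R/I$, form a flat $\C^\times$-equivariant family over the $\varepsilon$-line. The monomials $u^is^j$ with $i<n$ and $j<l$ span $B$. So near $\varepsilon=0$ we can correct $f_0$ and $g_0$ by combinations of these monomials to make them vanish on the family. This shows that the family is, \'etale locally at $0$, a pullback of $\xi\to S$.

By Corollary \ref{sections}, the sections of $\cL^k$ on the corresponding scheme of Lagrangian submodules form a free graded $\C[\varepsilon]$-module. Let $\mathcal{F}$ be its dual. The algebra $\mathfrak{sl}_2[u,s]$ acts on $\mathcal{F}$. The fibre at $0$ is $H^0(X_B,\cL^k)^*$, and the fibre at $\varepsilon\neq0$ is $V_k^{\otimes n}$ evaluated at the points $\varepsilon P_i$.

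Evaluation at the origin of the big cell is a homogeneous element of $\mathcal{F}$. For $\varepsilon\neq0$ it is a nonzero multiple of $w$. At $\varepsilon=0$ it is a cyclic vector. Indeed, the lower triangular nilpotent currents act on the big cell by translations, and a section on the integral scheme $X_B$ is determined by its Taylor expansion at the origin.

By the graded Nakayama lemma, this element generates $\mathcal{F}$ over $\C[\varepsilon]\otimes U(\mathfrak{sl}_2[u,s])$. For $y\in\mathfrak{sl}_2$ and $h$ homogeneous of degree $r$, the element $y\otimes h$ acts by $\varepsilon^r\sum_ih(P_i)y^{(i)}$. Hence $\mathcal{F}$ is isomorphic to the Rees module $\bigoplus_r\varepsilon^r\Phi_r$, and its fibre at $0$ is the fusion product.
\end{proof}

Combining Theorems \ref{main} and \ref{fus}, we see that this fusion product is identified with $A_k(I)$. Under a $B$-linear isomorphism $B\cong I^\perp$, the lowering currents act as multiplication by the derivatives $Dx$, $D\in I^\perp$. Thus the relations among the lowering currents are exactly the elements of $[x^{k+1}]$ which involve only these derivatives.

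\end{document}
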